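\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\stab}{\stackrel{st}{\longrightarrow}}

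\title{A short proof of the central limit theorems for V-statistics of discontinuous It\^o semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stable central limit theorem of Podolskij, Schmidt and Vetter for V-statistics of scaled and unscaled high frequency increments of a discontinuous It\^o semimartingale. The normalized error is bounded, for all kernels at once, by a weighted $C^1$ norm of the kernel times a tight random variable. It is therefore enough to treat product kernels, for which the statistic is a product of linear statistics. The argument also covers the jump dominated case. For a kernel of order $d$ it requires one derivative instead of $d+1$.
\end{abstract}

\section{Introduction}

Since the work of von Mises \cite{vM} and Hoeffding \cite{Hoe}, a non-degenerate V-statistic has been understood as a linear statistic plus a small remainder. Among the ways of controlling this remainder, two are relevant here. One integrates the kernel against an empirical process, as in Beutner and Z\"ahle \cite{BZ}. The other approximates the kernel by sums of products of functions of one variable. It was used for independent data by Rubin and Vitale \cite{RV} and Dynkin and Mandelbaum \cite{DM}, and for stationary sequences by Denker and Gordin \cite{DG}.

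Here the data are the increments $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$ of an It\^o semimartingale on a fixed interval $[0,t]$. For $0\le l\le d$ and $H:\R^l\times\R^{d-l}\to\R$ we study
\[
Y_t^n(H,X,l)=\frac1{n^l}\sum_{i_1,\dots,i_d=1}^{\lfloor nt\rfloor}
H\big(\sqrt n\Delta_{i_1}^nX,\dots,\sqrt n\Delta_{i_l}^nX,\Delta_{i_{l+1}}^nX,\dots,\Delta_{i_d}^nX\big).
\]
The scaled arguments respond to the volatility and the unscaled ones to the jumps. The case $d=1$ is due to Jacod \cite{J}; see also Jacod and Protter \cite{JP}. Podolskij, Schmidt and Ziegel \cite{PSZ} treated $l=d$ for continuous $X$.

Podolskij, Schmidt and Vetter \cite{PSV} proved a stable central limit theorem for general $l$ (their Theorem 4.4), preceded by one for the jump dominated case (their Theorem 3.5). We know of no other proof of these results. Their argument removes the jumps from the scaled arguments and replaces these arguments, one at a time, by Brownian increments. It then splits the unscaled arguments according to which of them contain a large jump. Finally it extends the theory of \cite{PSZ} to a functional limit theorem in the $d-l$ remaining variables, which needs a multiparameter tightness criterion.

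Our proof rests on the pathwise inequality
\begin{equation}\label{key}
\sqrt n\,\big|Y_t^n(H,X,l)-Y_t(H,X,l)\big|\le \Xi_n'\,\|H\|_* .
\end{equation}
Here $Y_t(H,X,l)$ is the limit of the statistic, $\|\cdot\|_*$ is a weighted $C^1$ norm, and $\Xi_n'$ is bounded in probability and does not depend on $H$. For $d=1$ the inequality follows from elementary moment bounds. Because it holds for all kernels on the same path, it passes to every $d$ by a telescoping sum. We may then approximate $H$ by sums of products of smooth functions that vanish near $0$ and near infinity. Such functions see only finitely many jumps, and the delta method applies. All estimates for the process thus concern functions of one variable, and no functional limit theorem is needed.

We obtain both theorems of \cite{PSV} under weaker hypotheses. The smooth factor of the kernel need only be $C^1$, no bounds on higher derivatives are imposed, and the jump index in the mixed case may equal $1$. The proof in the mixed case uses standard stochastic calculus and quotes no limit theorem for high frequency statistics. In the jump dominated case we quote Jacod's theorem for $d=1$, for test functions that vanish near $0$.

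Several ingredients are borrowed. Approximation by product kernels comes from the papers cited above. The telescoping sum and the passage to indicator functions in Lemma \ref{lemmu} appear in \cite{PSZ,PSV}. Conditioning on large jumps, freezing coefficients and exploiting parity are standard devices from \cite{BGJPS,J,JP}. Division by conditional characteristic functions is classical in martingale limit theory \cite[Chapter VIII]{JS}. What we add is \eqref{key}, with the two uniform estimates behind it, and the resulting reduction.

Section \ref{prel} sets up the notation and carries out the reduction to one variable. Section \ref{jump} treats the jump dominated case and section \ref{mixed} the mixed case. The appendix identifies the limits and proves the two remaining auxiliary results.

\section{Preliminaries}\label{prel}

On a filtered probability space $(\Omega,\F,(\F_s),\PP)$ satisfying the usual conditions, let
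\[
X_s=X_0+\int_0^s b_u\,du+\int_0^s\sigma_u\,dW_u+(\delta\one_{\{|\delta|\le1\}})*(\pp-\qq)_s+(\delta\one_{\{|\delta|>1\}})*\pp_s .
\]
Here $W$ is a Brownian motion and $\pp$ is a Poisson measure on $\R_+\times E$ with compensator $\qq=ds\otimes\lambda(dz)$, both relative to $(\F_s)$. The drift $b$ is progressive and locally bounded, $\sigma$ is adapted and c\`adl\`ag, and $\delta$ is predictable. We fix $t>0$ and use the following assumptions.
\begin{itemize}
\item[(A$_r$)] There are stopping times $\tau_k\uparrow\infty$ and functions $\Gamma_k$ with $\int\Gamma_k^r\,d\lambda<\infty$ such that $|\delta(s,z)|\wedge1\le\Gamma_k(z)$ for $s\le\tau_k$.
\item[(B)] $\sigma$ does not vanish on $[0,t]$, and $d\sigma_s=\tilde b_s\,ds+\tilde\sigma_s\,dW_s+\tilde v_s\,dW'_s$. Here $W'$ is an $(\F_s)$-Brownian motion independent of $W$, and $\tilde b,\tilde\sigma,\tilde v$ are adapted and c\`adl\`ag.
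\end{itemize}
We may take $\Gamma_k\le1$, so (A$_r$) becomes weaker as $r$ grows. We need only $r=1$ and $r=2$. By the usual localization \cite[section 4.4.1]{JP} we assume in all proofs that, for a constant $A$,
\[
|b|,|\sigma|\le A,\qquad |\delta(s,z)|\le\Gamma(z)\le A,\qquad \int(\Gamma^r+\Gamma^2)\,d\lambda\le A,
\]
and under (B) also that $|\sigma|^{-1},|\tilde b|,|\tilde\sigma|,|\tilde v|\le A$. We write $K$ for constants that do not depend on $n$, and put $N=\lfloor nt\rfloor$, $t_i=i/n$ and $I_i=(t_{i-1},t_i]$. Sums over $i$ run from $1$ to $N$. Vectors carry the maximum norm.

Two standard facts will be used.
\begin{itemize}
\item[(F1)] Stable convergence $Z_n\stab Z$ in $\R^m$, with $Z$ defined on an extension of the space, is equivalent to $\E[\eta e^{\ii u\cdot Z_n}]\to\tilde\E[\eta e^{\ii u\cdot Z}]$ for all $u\in\R^m$ and all bounded $\F$-measurable $\eta$. It implies $\xi\cdot Z_n+o_\PP(1)\stab\xi\cdot Z$ for every $\F$-measurable vector $\xi$ \cite[section 2.2.1]{JP}.
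\item[(F2)] The $\sigma$-field $\F_s$, the Brownian increments after $s$ and the restriction of $\pp$ to $(s,\infty)\times E$ are independent. Let $\lambda(\Lambda)<\infty$, and enlarge $(\F_s)$ to $(\G_s)$ by making the restriction of $\pp$ to $\R_+\times\Lambda$ measurable at time $0$. Then $W$ and $W'$ remain Brownian motions, the restriction of $\pp$ to $\R_+\times\Lambda^c$ remains a Poisson measure with the same compensator, and integrals with respect to them are unchanged \cite[Proposition 2.1.10]{JP}.
\end{itemize}

\paragraph{Linear statistics.}
Let $\N_c$ be the centered normal law with variance $c^2$, and let $\Var_c$ and $\Cov_c$ denote variance and covariance under $\N_c$. With $\varepsilon_x$ the Dirac mass at $x$, put
\[
\mu_n=\frac1n\sum_i\varepsilon_{\sqrt n\Delta_i^nX},\quad \mu=\int_0^t\N_{\sigma_s}\,ds,\quad
\nu_n=\sum_i\varepsilon_{\Delta_i^nX},\quad \nu=\sum_{s\le t:\,\Delta X_s\ne0}\varepsilon_{\Delta X_s},
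\]
\[
Z_n(f,g)=\sqrt n(\mu_n-\mu)(f)+\sqrt n(\nu_n-\nu)(g).
\]

The limits live on the product of $\Omega$ with a second space $(\Omega',\F',\PP')$. This space carries standard normal variables $\psi_{k\pm}$, variables $\kappa_k$ uniform on $[0,1]$, and a Gaussian white noise on $[0,t]\times\R$ with intensity $ds\,\N_1(du)$, all independent. Let $(T_k)$ be stopping times with disjoint graphs that cover the jump times of $X$, and set
\[
R_k=\sqrt{\kappa_k}\,\sigma_{T_k-}\psi_{k-}+\sqrt{1-\kappa_k}\,\sigma_{T_k}\psi_{k+}.
\]
Let $\mathbb G(f)$ be the integral of $(s,u)\mapsto f(\sigma_su)-\N_{\sigma_s}(f)$ against the white noise. For $f$ of at most linear growth and $|g'(y)|\le Cy^2$, both possibly depending on $\omega$, define
\[
Z(f,g)=\mathbb G(f)+\sum_{k:T_k\le t}g'(\Delta X_{T_k})R_k .
\]
Given $\F$, the summands are independent and centered, and
\begin{equation}\label{var}
\tilde\E[Z(f,g)^2\mid\F]=\int_0^t\Var_{\sigma_s}(f)\,ds+\frac12\sum_{s\le t}g'(\Delta X_s)^2(\sigma_{s-}^2+\sigma_s^2)<\infty .
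\end{equation}

\paragraph{Kernels.}
Write $\bz=(\bx,\by)\in\R^l\times\R^{d-l}$. Fix $a\in(0,1)$ and $\beta\ge1$, and let $w(x)=|x|^{-a}+|x|^\beta$. To the $k$-th variable we attach two measures and two weights:
\[
(\pi_{n,k},\pi_k,v_k(z),w_k(z))=
\begin{cases}(\mu_n,\ \mu,\ 1+|z|,\ w(z)),&k\le l,\\ (\nu_n,\ \nu,\ |z|^3,\ z^2),&k>l.\end{cases}
\]
Then $Y_t^n(H,X,l)=(\bigotimes_k\pi_{n,k})(H)$. We set
\[
Y_t(H,X,l)=\Big(\bigotimes_k\pi_k\Big)(H),\qquad D_n(H)=\sqrt n\big(Y_t^n(H,X,l)-Y_t(H,X,l)\big).
\]
Suppose that $H$ is continuous and that each $\partial_kH$ exists and is continuous on $\{z_k\neq0\}$. Let $\|H\|_*$ be the smallest $c\le\infty$ such that
\[
|H(\bz)|\le c\prod_jv_j(z_j),\qquad |\partial_kH(\bz)|\le c\,w_k(z_k)\prod_{j\ne k}v_j(z_j)\quad(z_k\ne0,\ 1\le k\le d).
\]
Let $H_k(z_k)$ be the integral of $H$ over the other variables with respect to $\bigotimes_{j\ne k}\pi_j$, and put
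\[
f_H=\sum_{k\le l}H_k,\qquad g_H=\sum_{k>l}H_k .
\]
Each $\pi_j(v_j)$ is finite. Differentiating under the integral, we find a finite random variable $C$, not depending on $H$, with
\begin{equation}\label{proj}
|f_H(x)|\le C\|H\|_*(1+|x|),\qquad |g_H'(y)|\le C\|H\|_*\,y^2 .
\end{equation}

The kernels of interest are the following.
\begin{itemize}
\item[(K)] $H(\bx,\by)=\prod_j|x_j|^{p_j}\prod_j|y_j|^{q_j}L(\bx,\by)$ with $0<p_j<1$, $q_j>3$ and $L\in C^1(\R^d)$, and $H(-\bx,\by)=H(\bx,\by)$. For a continuous function $u$,
\[
|L(\bx,\by)|\le u(\by),\qquad|\partial_kL(\bx,\by)|\le(1+\|\bx\|^{\gamma_k})u(\by)\quad(1\le k\le d),
\]
where $\gamma_k\ge0$ and $\gamma_k+p_j<1$ whenever $j\le l$ and $j\ne k$.
\end{itemize}
Let $\C=C_c^\infty(\R\setminus\{0\})$. We call a kernel \emph{simple} if it is invariant under $\bx\mapsto-\bx$ and is a finite sum of products $h_1(z_1)\cdots h_d(z_d)$ with $h_j\in\C$. The next lemma is proved in section \ref{appdens} by a cutoff and the Weierstrass theorem.

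\begin{lemma}\label{dens}
Let $H$ satisfy (K) and vanish for large $\|\by\|$. For suitable $a$ and $\beta$ there are simple kernels $H^{(j)}$ with $\|H-H^{(j)}\|_*\to0$.
\end{lemma}

We can now reduce everything to three statements about functions of one variable.

\begin{proposition}\label{red}
Suppose that for every $a$ and $\beta$ there are variables $\Xi_n$, bounded in probability, such that the following hold.
\begin{itemize}
\item[(i)] Almost surely, $|Z_n(0,g)|\le\Xi_n$ for all $g\in C^1(\R)$ with $g(0)=0$ and $|g'(y)|\le y^2$.
\item[(ii)] Almost surely, $|Z_n(f,0)|\le\Xi_n$ for all continuous $f$ that are $C^1$ off $0$ and satisfy $|f(x)|\le1+|x|$ and $|f'|\le w$.
\item[(iii)] $Z_n(f,g)\stab Z(f,g)$ for all $f,g\in\C$ with $f$ even.
\end{itemize}
Then $D_n(H)\stab Z(f_H,g_H)$ for every $H$ satisfying (K). If $l=0$, then (ii) is not needed, and (iii) is needed only for $f=0$.
\end{proposition}

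\begin{proof}
Multiply $L$ by $\prod_j\chi(y_j)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $[-2M,2M]$. This preserves (K). On the event $\{\sup_{s\le t}|X_s|\le M\}$ it changes neither $D_n(H)$ nor the limit. Since $M$ is arbitrary, we may assume that Lemma \ref{dens} applies, and we fix $a$ and $\beta$ accordingly.

For any kernel $G$ of finite norm,
\begin{equation}\label{tele}
D_n(G)=\sum_{k=1}^d\Big(\pi_{n,1}\otimes\dots\otimes\pi_{n,k-1}\otimes\sqrt n(\pi_{n,k}-\pi_k)\otimes\pi_{k+1}\otimes\dots\otimes\pi_d\Big)(G).
\end{equation}
In the $k$-th term, integrate over $z_k$ first. By (i) or (ii), the absolute value of the result is at most $\Xi_n\|G\|_*\prod_{j\ne k}v_j(z_j)$, for all values of the other variables. Hence
\begin{equation}\label{apriori}
|D_n(G)|\le\Xi_n'\|G\|_*,\qquad \Xi_n'=\Xi_n\sum_k\prod_{j\ne k}(\pi_{n,j}+\pi_j)(v_j).
\end{equation}
Applying (i) to $|y|^3/3$ and (ii) to $1+|x|$ shows that $\Xi_n'$ is bounded in probability. This is \eqref{key}.

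Now let $G$ be simple. For $h\in\C$ we have $\pi_{n,k}(h)=\pi_k(h)+O_\PP(n^{-1/2})$ by (i) and (ii). Applying \eqref{tele} to each product in $G$ therefore gives
\[
D_n(G)=Z_n(f_G,g_G)+o_\PP(1).
\]
The functions $f_G$ and $g_G$ are linear combinations, with $\F$-measurable coefficients, of finitely many fixed elements of $\C$. Since $\mu$ is symmetric, $f_G$ is even, so its constituents can be replaced by their even parts. Both $Z_n$ and $Z$ are linear in $(f,g)$, so the convergence in (iii) holds jointly for finitely many pairs. By (F1), $D_n(G)\stab Z(f_G,g_G)$.

Finally take $G=H^{(j)}$ from Lemma \ref{dens} and let $j\to\infty$. By \eqref{apriori}, $D_n(H)-D_n(H^{(j)})\to0$ in probability, uniformly in $n$. By \eqref{var} and \eqref{proj}, $Z(f_{H^{(j)}},g_{H^{(j)}})\to Z(f_H,g_H)$ in probability. Hence the convergence in (F1) passes from $H^{(j)}$ to $H$.
\end{proof}

\section{The jump dominated case}\label{jump}

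In this section we assume only (A$_2$).

\subsection{A uniform estimate}

\begin{lemma}\label{lemnu}
Under (A$_2$), condition (i) of Proposition \ref{red} holds with $\sup_n\E\,\Xi_n<\infty$.
\end{lemma}

\begin{proof}
Let $g$ be as in (i). For $|y|\le|x|$,
\[
|g(x+y)-g(x)-g(y)|\le|y|(|x|+|y|)^2+|y|^3\le3|x||y|(|x|+|y|).
\]
The last expression is symmetric, increases in $|x|$ and $|y|$, and equals $(|x|+|y|)^3-|x|^3-|y|^3$. By induction, for finitely many numbers with $|x_j|\le c_j$,
\begin{equation}\label{cube}
\Big|g\Big(\sum_jx_j\Big)-\sum_jg(x_j)\Big|\le\Big(\sum_jc_j\Big)^3-\sum_jc_j^3 .
\end{equation}

We split the jumps at the size of a Brownian increment. Put $\Lambda=\{\Gamma>n^{-1/2}\}$, $X'=X-(\delta\one_\Lambda)*\pp$ and
\[
P_i=\int_{I_i\times\Lambda}\Gamma\,d\pp,\qquad Q_i=\int_{I_i\times\Lambda}\Gamma^3\,d\pp .
\]
Apply \eqref{cube} to $\Delta_i^nX'$ and the jumps in $I_i$ with mark in $\Lambda$. Bound $|g(y)|$ by $|y|^3$ at $\Delta_i^nX'$ and at all other jumps. This gives
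\begin{equation}\label{cell}
\Big|g(\Delta_i^nX)-\sum_{s\in I_i}g(\Delta X_s)\Big|\le(|\Delta_i^nX'|+P_i)^3-Q_i+\int_{I_i\times\Lambda^c}\Gamma^3\,d\pp .
\end{equation}
The right side does not involve $g$. We show that its mean is at most $Kn^{-3/2}$.

The last term has mean at most $An^{-3/2}$. The cumulants $k_j=n^{-1}\int_\Lambda\Gamma^j\,d\lambda$ of $P_i$ satisfy $k_1\le An^{-1/2}$, $k_2\le A/n$ and $k_3=\E Q_i$. Therefore
\[
\E P_i\le Kn^{-1/2},\qquad \E P_i^2\le K/n,\qquad \E[P_i^3-Q_i]=3k_1k_2+k_1^3\le Kn^{-3/2}.
\]
Now use the filtration $(\G_s)$ of (F2), in which $P_i$ is $\G_0$-measurable. The drift of $X'$ is bounded by $A+\int_\Lambda\Gamma\,d\lambda\le K\sqrt n$. The quadratic variation of its martingale part over $I_i$ is at most $A^2/n+\int_{I_i\times\Lambda^c}\Gamma^2d\pp$. Given $\G_0$, this bound has mean at most $K/n$ and variance $n^{-1}\int_{\Lambda^c}\Gamma^4d\lambda\le An^{-2}$. The Burkholder inequality yields
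\[
\E[|\Delta_i^nX'|^4\mid\G_0]\le Kn^{-2}.
\]
Expanding the cube in \eqref{cell} and conditioning on $\G_0$ proves the claim.

It remains to sum \eqref{cell} over $i$, add $\sum_{t_N<s\le t}|\Delta X_s|^3$, whose mean is at most $K/n$, and multiply by $\sqrt n$.
\end{proof}

\begin{remark}
For a single $g$ with $|g''(y)|\le|y|$, a bound on $\E|Z_n(0,g)|$ follows from It\^o's formula; see the proof of \cite[Theorem 5.1.2]{JP}, and Guo \cite{G} for irregular grids. In Lemma \ref{lemnu} the supremum over $g$ stands inside the expectation. This is what allows the other variables to be frozen at random values in \eqref{tele}.
\end{remark}

\subsection{Central limit theorem}

For $1\le l\le d$ put
\[
V(H,X,l)_t^n=n^{l-d}\,\nu_n^{\otimes d}(H),\qquad V(H,X,l)_t=t^{d-l}\nu^{\otimes l}(H^0),\qquad H^0(\bx)=H(\bx,\mathbf 0).
\]
As in \cite{PSV}, $l$ now counts the arguments that carry a large power. We regard $H^0$ as a kernel with $l$ unscaled arguments and no scaled ones.

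\begin{theorem}\label{thjump}
Assume (A$_2$). Let $H(\bx,\by)=|x_1|^{p_1}\cdots|x_l|^{p_l}L(\bx,\by)$ with all $p_j>3$, where $L\in C^1(\R^d)$ and $\partial_kL(\bx,\mathbf 0)=0$ for all $\bx$ and $k>l$. Then
\[
\sqrt n\big(V(H,X,l)_t^n-V(H,X,l)_t\big)\stab t^{d-l}\sum_{\bk:T_\bk\le t}\sum_{j=1}^l\partial_jH(\Delta X_{T_{k_1}},\dots,\Delta X_{T_{k_l}},\mathbf 0)R_{k_j}.
\]
Given $\F$, the limit is centered with variance $\frac12t^{2(d-l)}\sum_{s\le t}g_{H^0}'(\Delta X_s)^2(\sigma_{s-}^2+\sigma_s^2)$. Its conditional law does not depend on $(T_k)$, and it is Gaussian if $X$ and $\sigma$ have no common jumps.
\end{theorem}

\begin{proof}
By the cutoff used in Proposition \ref{red}, now in all variables, we may assume that $L$ has compact support. For each $\epsilon>0$ we then have $|L(\bx,\by)-L(\bx,\mathbf 0)|\le\epsilon\|\by\|+K_\epsilon\|\by\|^2$. Hence
\[
\sqrt n\,\big|V(H,X,l)_t^n-t_N^{d-l}\nu_n^{\otimes l}(H^0)\big|\le K\,\nu_n(|y|^3)^l\,\frac1{\sqrt n}\sum_i\big(\epsilon|\Delta_i^nX|+K_\epsilon|\Delta_i^nX|^2\big).
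\]
By Lemma \ref{lemnu}, $\nu_n(|y|^3)$ is bounded in probability. Since $\E|\Delta_i^nX|^2\le K/n$, the normalized sum has mean at most $K\epsilon+K_\epsilon n^{-1/2}$. So the left side tends to $0$ in probability. As $t_N=t+O(1/n)$, it suffices to prove $D_n(H^0)\stab Z(0,g_{H^0})$.

This is Proposition \ref{red} without scaled arguments. Condition (i) is Lemma \ref{lemnu}. Condition (iii) is a special case of Jacod's theorem (\cite{J}, \cite[Theorem 5.1.2]{JP}): under (A$_2$), $Z_n(0,g)\stab Z(0,g)$ for every $g\in C^2(\R)$ with $g(0)=g'(0)=0$ and $g''(y)=o(|y|)$ at $0$. The stated form and properties of the limit $t^{d-l}Z(0,g_{H^0})$ are checked in section \ref{applim}.
\end{proof}

\section{The mixed case}\label{mixed}

From now on we assume (A$_1$) and (B). After a bounded change of $b$ we have $X=X_0+\int b\,ds+\int\sigma\,dW+\delta*\pp$. Put $U_i=\sqrt n\Delta_i^nW$ and write $\sqrt n\Delta_i^nX=\alpha_i+\theta_i+\zeta_i$, where
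\[
\alpha_i=\sigma_{t_{i-1}}U_i,\qquad
\theta_i=\sqrt n\int_{I_i}b_s\,ds+\sqrt n\int_{I_i}(\sigma_s-\sigma_{t_{i-1}})\,dW_s,\qquad
\zeta_i=\sqrt n\int_{I_i\times E}\delta\,d\pp .
\]
The Burkholder inequality gives $\E|\theta_i|^q\le K_qn^{-q/2}$ for all $q\ge1$. We decompose $Z_n(f,0)=\mathsf A_n(f)+\mathsf M_n(f)+\mathsf B_n(f)$ with
\begin{gather*}
\mathsf A_n(f)=\frac1{\sqrt n}\sum_i\big(f(\alpha_i+\theta_i+\zeta_i)-f(\alpha_i)\big),\qquad
\mathsf M_n(f)=\frac1{\sqrt n}\sum_i\big(f(\alpha_i)-\N_{\sigma_{t_{i-1}}}(f)\big),\\
\mathsf B_n(f)=\frac1{\sqrt n}\sum_i\N_{\sigma_{t_{i-1}}}(f)-\sqrt n\,\mu(f).
\end{gather*}

\subsection{A uniform estimate}

\begin{lemma}\label{lemmu}
Under (A$_1$) and (B), condition (ii) of Proposition \ref{red} holds with $\sup_n\E\,\Xi_n<\infty$.
\end{lemma}

\begin{proof}
Every $f$ as in (ii) satisfies
\begin{equation}\label{lip}
|f(x+z)-f(x)|\le Kw(x)|z|\qquad(x\ne0,\ z\in\R),
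\end{equation}
with $K$ independent of $f$. For $|z|>1$ this follows from $|f(x)|\le1+|x|$ and $w(x)\ge1\vee|x|$. For $|z|\le1$ we integrate $w$ from $x$ to $x+z$. The term $|u|^\beta$ contributes at most $2^\beta w(x)|z|$. The term $|u|^{-a}$ contributes at most $2|x|^{-a}|z|$ if $|z|\le|x|/2$. Otherwise it contributes at most $\int_{-3|z|}^{3|z|}|u|^{-a}du\le K|x|^{-a}|z|$.

We now bound each of the three terms by a variable that is free of $f$ and has bounded mean. First, by \eqref{lip},
\[
|\mathsf A_n(f)|\le\frac K{\sqrt n}\sum_iw(\alpha_i)\Big(|\theta_i|+\sqrt n\int_{I_i\times E}\Gamma\,d\pp\Big).
\]
Since $a<1$ and $A^{-1}\le|\sigma|\le A$, the variables $w(\alpha_i)$ are bounded in $L^q$ for some $q>1$. So $\E[w(\alpha_i)|\theta_i|]\le Kn^{-1/2}$ by H\"older's inequality. The Poisson integral is independent of $\alpha_i$ by (F2) and has mean at most $A/n$. Thus each summand has mean at most $Kn^{-1/2}$.

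Second, \eqref{lip} gives $|\N_c(f)-\N_{c'}(f)|\le K|c-c'|$ for $A^{-1}\le|c|\le A$. Hence
\[
|\mathsf B_n(f)|\le K\sqrt n\sum_i\int_{I_i}|\sigma_s-\sigma_{t_{i-1}}|\,ds+Kn^{-1/2},
\]
and the right side has bounded mean by (B).

Third, write $f(x)=f(0)+\int f'(u)e_u(x)\,du$ with $e_u(x)=\one_{\{0<u<x\}}-\one_{\{x<u<0\}}$. Then
\[
|\mathsf M_n(f)|\le\int w(u)\,|\mathsf M_n(e_u)|\,du .
\]
Being a sum of martingale differences, $\mathsf M_n(e_u)$ satisfies $\E[\mathsf M_n(e_u)^2]\le t\,\PP(A|U_1|>|u|)$. The square root of this Gaussian tail is integrable against $w$.
\end{proof}

\subsection{Central limit theorem}

It remains to verify condition (iii).

\begin{proposition}\label{lin}
Under (A$_1$) and (B), $Z_n(f,g)\stab Z(f,g)$ for all $f,g\in\C$ with $f$ even.
\end{proposition}

When $r<1$ and the coefficients $b$ and $\delta$ are more regular in time, this is contained in the multivariate theorem of \cite[section 2]{J}. That regularity is not assumed in \cite{PSV}, so we give a direct proof in section \ref{applin}.

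To state the main theorem in the form of \cite{PSV}, let $f_\by(x)$ be the sum over $k\le l$ of the integrals of $H(\cdot,\by)$ in which $x_k=x$ and the other $l-1$ variables are integrated against $\mu$. The field $\mathbb U_t(H,\by)=\mathbb G(f_\by)$ is $\F$-conditionally centered Gaussian and independent of $(R_k)$, with covariance
\[
C(\by,\by')=\int_0^t\Cov_{\sigma_s}(f_\by,f_{\by'})\,ds .
\]
We write $\Delta X_\bs=(\Delta X_{s_{l+1}},\dots,\Delta X_{s_d})$, and similarly $\Delta X_{T_\bk}$ for $\bk=(k_{l+1},\dots,k_d)$.

\begin{theorem}\label{main}
Assume (A$_1$) and (B). Let $0\le l\le d$ and let $H$ satisfy (K). Then
\[
\sqrt n\big(Y_t^n(H,X,l)-Y_t(H,X,l)\big)\stab
\sum_{\bk:T_\bk\le t}\Big(\sum_{j=l+1}^d\mu^{\otimes l}\big(\partial_jH(\cdot,\Delta X_{T_\bk})\big)R_{k_j}+\mathbb U_t(H,\Delta X_{T_\bk})\Big).
\]
Given $\F$, the limit is centered Gaussian with variance
\begin{equation}\label{mainvar}
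\sum_{s\le t}g_H'(\Delta X_s)^2\sigma_s^2+\sum_{\bs,\bs'\in(0,t]^{d-l}}C(\Delta X_\bs,\Delta X_{\bs'}).
\end{equation}
In particular its conditional law does not depend on $(T_k)$.
\end{theorem}

\begin{proof}
Lemmas \ref{lemnu} and \ref{lemmu} and Proposition \ref{lin} are the three hypotheses of Proposition \ref{red}. Hence $D_n(H)\stab Z(f_H,g_H)$. Section \ref{applim} shows that this is the stated limit.
\end{proof}

\begin{remark}
In the notation of \cite{PSV}, $\mu^{\otimes l}(G(\cdot,\by))=\int_{[0,t]^l}\rho_G(\sigma_{\mathbf u},\by)\,d\mathbf u$, $f_\by=\sum_if_i(\cdot,\by)$ and $g_H'=\sum_{k>l}\tilde V_k$. So Theorem \ref{main} contains \cite[Theorem 4.4]{PSV}. That theorem assumes in addition $r<1$, $L\in C^{d+1}$, and growth bounds on the derivatives $\partial_{kk}L$ and $\partial_{j_1}\cdots\partial_{j_m}L$. Likewise $g_{H^0}'=\sum_k\bar V_k$, and Theorem \ref{thjump} contains \cite[Theorem 3.5]{PSV}, where $L\in C^{d+1}$.
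\end{remark}

\section{Appendix}

\subsection{Identification of the limits}\label{applim}

Fix $\omega$. As before, we may cut off $H$ outside a ball in $\by$ that contains all jump vectors, so that $\|H\|_*<\infty$. Then $|\mu^{\otimes l}(\partial_jH(\cdot,\by))|$ and the $L^2(\PP')$ norm of $\mathbb G(f_\by)$ are at most $C(\omega)\prod_iy_i^2$. The squared jumps are summable, so the series in Theorem \ref{main} converges absolutely in $L^2(\PP')$ and may be rearranged.

The coefficient of $R_k$ is $g_H'(\Delta X_{T_k})$, and $\sum_\bk f_{\Delta X_{T_\bk}}=f_H$. Hence the series equals $Z(f_H,g_H)$. In the same way the series in Theorem \ref{thjump} equals $t^{d-l}Z(0,g_{H^0})$. Both variance formulas now follow from \eqref{var}, using the bilinearity of the covariance for \eqref{mainvar}.

The conditional law of $R_k$ depends only on $(\sigma_{T_k-},\sigma_{T_k})$. So the conditional characteristic function of $Z(0,g)$ is a product over the jump times of $X$, whatever their enumeration. If $\sigma_{T_k-}=\sigma_{T_k}$, that law is $\N_{\sigma_{T_k}}$. Thus $Z(f,g)$ is conditionally Gaussian when $X$ and $\sigma$ have no common jumps, and in particular under (B).

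\subsection{Limit theory for linear statistics}\label{applin}

\begin{proof}[Proof of Proposition \ref{lin}]
\emph{Step 1: $\mathsf B_n(f)$ and $\mathsf A_n(f)$ are negligible.}
The map $c\mapsto\N_c(f)$ is smooth with bounded derivatives. By It\^o's formula, $F_s=\N_{\sigma_s}(f)$ is a continuous It\^o process with bounded coefficients. Integration by parts gives
\[
\mathsf B_n(f)=-\sqrt n\sum_i\int_{I_i}(t_i-s)\,dF_s+O(n^{-1/2}),
\]
which is $O(n^{-1/2})$ in $L^2$.

Next, $|f(\alpha_i+\theta_i+\zeta_i)-f(\alpha_i)-f'(\alpha_i)\theta_i|\le K\theta_i^2+K(|\zeta_i|\wedge1)$. Since $x\mapsto|x|\wedge1$ is subadditive,
\[
\E\Big|\mathsf A_n(f)-\frac1{\sqrt n}\sum_if'(\alpha_i)\theta_i\Big|\le Kn^{-1/2}+K\int(\Gamma\wedge n^{-1/2})\,d\lambda\to0 .
\]
Let $c=(b,\tilde\sigma,\tilde v)$. Let $\bar c_i=(\bar b_i,\bar\sigma_i,\bar v_i)$ be the average of $c$ over $I_{i-1}$, with $\bar c_1=0$, and set
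\[
\bar\theta_i=\frac{\bar b_i}{\sqrt n}+\sqrt n\int_{I_i}\big(\bar\sigma_i(W_s-W_{t_{i-1}})+\bar v_i(W'_s-W'_{t_{i-1}})\big)\,dW_s .
\]
By the It\^o isometry, Lebesgue's differentiation theorem and bounded convergence,
\[
\sum_i\E(\theta_i-\bar\theta_i)^2\le K\,\E\sum_i\int_{I_i}\|c_s-\bar c_i\|^2ds+K/n\to0 .
\]
By the Cauchy--Schwarz inequality we may therefore replace $\theta_i$ by $\bar\theta_i$. Reversing the sign of the increments of $(W,W')$ on $I_i$ preserves their law given $\F_{t_{i-1}}$. It leaves $\bar\theta_i$ unchanged and changes the sign of $f'(\alpha_i)$, because $f'$ is odd. So the $f'(\alpha_i)\bar\theta_i$ are martingale differences with variance at most $K/n$. Hence $\mathsf A_n(f)\to0$ in $L^1$.

\emph{Step 2: the jumps.}
Choose $\epsilon>0$ such that $g=0$ on $[-2\epsilon,2\epsilon]$. Put $\Lambda=\{\Gamma>\epsilon\}$ and $X'=X-(\delta\one_\Lambda)*\pp$, and let $(\G_s)$ be as in (F2). Let $S_1<\dots<S_J$ be the times of the points of $\pp$ in $[0,t]\times\Lambda$, and let $i(k)=\lceil nS_k\rceil$. Almost surely, for large $n$, the $i(k)$ are distinct and at most $N$, and $|\Delta_i^nX'|\le2\epsilon$ for all $i\le N$. For such $n$,
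\[
Z_n(0,g)=\sqrt n\sum_{k\le J}\big(g(\Delta X_{S_k}+\Delta_{i(k)}^nX')-g(\Delta X_{S_k})\big).
\]
The variables $J$ and $i(k)$ are $\G_0$-measurable. Given $\G_0$, each $U_i$ is standard normal and $|\sqrt n\Delta_i^nX'-\alpha_i|$ has mean at most $Kn^{-1/2}$. Put $U^{(k)}=U_{i(k)}$ if $k\le J$ and $i(k)\le N$, and $U^{(k)}=0$ otherwise. Taylor's formula, the continuity of $\sigma$ and Step 1 give
\begin{equation}\label{linear}
Z_n(f,g)=\mathsf M_n(f)+\sum_{k\le J}g'(\Delta X_{S_k})\sigma_{S_k}U^{(k)}+o_\PP(1).
\end{equation}
We claim that for all $m$, all real $u_1,\dots,u_m$ and all bounded $\F$-measurable $\eta$,
\begin{equation}\label{cf}
\E\Big[\eta\,e^{\ii\mathsf M_n(f)+\ii\sum_{k\le m}u_kU^{(k)}}\Big]\to\E[\eta\Phi],\qquad
\Phi=\exp\Big(-\frac12\int_0^t\Var_{\sigma_s}(f)\,ds-\frac12\sum_{k\le m\wedge J}u_k^2\Big).
\end{equation}
Since $f$ may be scaled, \eqref{cf} gives the stable convergence of $(\mathsf M_n(f),U^{(1)},\dots,U^{(m)})$ to a vector with conditionally independent centered Gaussian entries. By (F1) we may insert the random coefficients of \eqref{linear}. On $\{J\le m\}$ the resulting conditional variance is \eqref{var}. Letting $m\to\infty$ then proves the proposition.

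\emph{Step 3: proof of \eqref{cf}.}
The exponent in \eqref{cf} is $\ii\sum_i\xi_i$, where
\[
\xi_i=n^{-1/2}\big(f(\alpha_i)-\N_{\sigma_{t_{i-1}}}(f)\big)+a_iU_i,\qquad a_i=\sum_{k\le m\wedge J}u_k\one_{\{S_k\in I_i\}} .
\]
The $a_i$ are bounded and $\G_0$-measurable, and at most $m$ of them are nonzero. Let $\phi_i=\E[e^{\ii\xi_i}\mid\G_{t_{i-1}}]$. Uniformly in $i$ and $\omega$,
\[
\phi_i=1-\frac1{2n}\Var_{\sigma_{t_{i-1}}}(f)+O(n^{-3/2})\ \text{ if }a_i=0,\qquad
\phi_i=e^{-a_i^2/2}+O(n^{-1/2})\ \text{ otherwise}.
\]
Hence $\prod_{i\le N}\phi_i\to\Phi$ almost surely. For large $n$, moreover, $\mathcal E_j=\prod_{i\le j}(e^{\ii\xi_i}/\phi_i)$, $0\le j\le N$, is a $(\G_{t_j})$-martingale bounded by a constant $K$. So the left side of \eqref{cf} equals $\E[\eta\Phi\mathcal E_N]+o(1)$, and it suffices to show that $\mathcal E_N\to1$ weakly in $L^2$.

Each $\mathcal E_j-\mathcal E_{j-1}$ is a conditionally centered, bounded function of $U_j$ and of $\G_{t_{j-1}}$-measurable variables. By It\^o's representation theorem, applied given $\G_{t_{j-1}}$, it is an integral over $I_j$ with respect to $W$. Thus $\mathcal E_N-1$ is a bounded sequence in the closed subspace of $L^2$ formed by the integrals $\int_0^th\,dW$ with $(\G_s)$-predictable $h$. The variables $\eta'(W_v-W_u)$, with $0\le u<v\le t$ and $\eta'$ bounded and $\G_u$-measurable, span a dense subset of this subspace. It is enough to test against them.

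Up to $O(n^{-1/2})$ in $L^2$, such a variable is the sum of $\eta'\Delta_j^nW$ over the intervals $I_j\subset(u,v]$. For these $j$,
\[
\E\big[(\mathcal E_N-1)\eta'\Delta_j^nW\big]=\E\Big[\eta'\mathcal E_{j-1}\phi_j^{-1}\,\E\big[e^{\ii\xi_j}\Delta_j^nW\mid\G_{t_{j-1}}\big]\Big].
\]
The inner expectation vanishes when $a_j=0$, because $f$ is even. For the at most $m$ other indices its modulus is at most $n^{-1/2}$. So the sum over $j$ is $O(n^{-1/2})$, which proves \eqref{cf}.
\end{proof}

\subsection{Approximation of the kernel}\label{appdens}

\begin{proof}[Proof of Lemma \ref{dens}]
Let $H$ vanish for $\|\by\|>M$. Choose $a\in(0,1)$ with $a+p_j>1$ for all $j$, and let $\beta=1+\max_k\gamma_k$. On $O=(\R\setminus\{0\})^d$, condition (K) gives
\[
|\partial_kH|+\frac{|H|}{|z_k|}\le K\Big(1+\frac1{|z_k|}\Big)\prod_j|x_j|^{p_j}(1+|x_j|)^{\gamma_k}\prod_j|y_j|^{q_j}\one_{\{|y_j|\le M\}} .
\]
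Divide by $w_k(z_k)\prod_{j\ne k}v_j(z_j)$. The quotient is at most a constant times a product with one factor for each variable, namely
\[
|x_j|^{p_j}(1+|x_j|)^{\gamma_k-1}\ \ (j\ne k),\qquad
\frac{|x_k|^{p_k-1}(1+|x_k|)^{\gamma_k+1}}{w(x_k)}\ \ (\text{if }k\le l),\qquad
|y_j|^{q_j-3}\one_{\{|y_j|\le M\}} .
\]
Each factor is bounded and tends to $0$ at $0$ and at $\pm\infty$. The quotient $|H|/\prod_jv_j$ has a bound of the same kind, with factors $|x_j|^{p_j}/(1+|x_j|)$ in the scaled variables. So all these quotients are uniformly small outside large compact subsets of $O$.

Take even functions $\chi_\epsilon\in\C$ with $0\le\chi_\epsilon\le1$ and $|z\chi_\epsilon'(z)|\le K$, equal to $1$ for $2\epsilon\le|z|\le1/\epsilon$ and supported in $\{\epsilon\le|z|\le2/\epsilon\}$. Put $H_\epsilon=H\prod_j\chi_\epsilon(z_j)$. The difference $H-H_\epsilon$ vanishes where all $|z_j|\in[2\epsilon,1/\epsilon]$, and
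\[
|H-H_\epsilon|\le|H|,\qquad|\partial_k(H-H_\epsilon)|\le|\partial_kH|+K|H|/|z_k| .
\]
Hence $\|H-H_\epsilon\|_*\to0$ as $\epsilon\to0$.

For fixed $\epsilon$ we have $H_\epsilon\in C^1_c(O)$. By the Weierstrass theorem there are polynomials $P_m$ that converge to $H_\epsilon$ in $C^1([-4/\epsilon,4/\epsilon]^d)$. Averaging $P_m(\bx,\by)$ and $P_m(-\bx,\by)$, we may take them invariant under $\bx\mapsto-\bx$. The kernels $P_m\prod_j\chi_{\epsilon/2}(z_j)$ are then simple. They converge in $\|\cdot\|_*$ to $H_\epsilon\prod_j\chi_{\epsilon/2}(z_j)=H_\epsilon$, because all weights are bounded below on their common compact support.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGJPS} O.~E. Barndorff-Nielsen, S.~E. Graversen, J. Jacod, M. Podolskij and N. Shephard (2006). A central limit theorem for realised power and bipower variations of continuous semimartingales. In \emph{From Stochastic Calculus to Mathematical Finance}, 33--68. Springer.

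\bibitem{BZ} E. Beutner and H. Z\"ahle (2012). Deriving the asymptotic distribution of U- and V-statistics of dependent data using weighted empirical processes. \emph{Bernoulli} 18, 803--822.

\bibitem{DG} M. Denker and M. Gordin (2011). Limit theorems for von Mises statistics of a measure preserving transformation. arXiv:1109.0635.

\bibitem{DM} E.~B. Dynkin and A. Mandelbaum (1983). Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.} 11, 739--745.

\bibitem{G} Y. Guo (2026). A fixed-time stable limit theorem for non-normalized functionals on irregular time grids. arXiv:2610.09570.

\bibitem{Hoe} W. Hoeffding (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.

\bibitem{J} J. Jacod (2008). Asymptotic properties of realized power variations and related functionals of semimartingales. \emph{Stochastic Process. Appl.} 118, 517--559.

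\bibitem{JP} J. Jacod and P. Protter (2012). \emph{Discretization of Processes}. Springer.

\bibitem{JS} J. Jacod and A.~N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

\bibitem{PSV} M. Podolskij, C. Schmidt and M. Vetter (2017). On U- and V-statistics for discontinuous It\^o semimartingales. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53, 1007--1050. Statements and numbering refer to the 2015 preprint, arXiv:1505.06119.

\bibitem{PSZ} M. Podolskij, C. Schmidt and J.~F. Ziegel (2014). Limit theorems for nondegenerate U-statistics of continuous semimartingales. \emph{Ann. Appl. Probab.} 24, 2491--2526.

\bibitem{RV} H. Rubin and R.~A. Vitale (1980). Asymptotic distribution of symmetric statistics. \emph{Ann. Statist.} 8, 165--170.

\bibitem{vM} R. von Mises (1947). On the asymptotic distribution of differentiable statistical functions. \emph{Ann. Math. Statist.} 18, 309--348.

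\end{thebibliography}
\end{document}
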